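# Einstein's viscosity formula: a necessary and sufficient condition and optimal error rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider deterministic suspensions of equal rigid balls in Stokes flow at small volume fraction $\lambda$. With no assumption beyond non-overlap and a bounded limiting density, we characterize when Einstein's formula holds. The key point is that the effects of clustering can never cancel. Under the hypotheses of Gérard-Varet and Höfer we find the optimal error in every $L^p$, $1<p<\infty$. We also determine the sharp moment condition on the gaps between particles, and we allow contacts.

## 1. Introduction

### 1.1 Setting

The solvent has viscosity $1$. Fix an open ball $\Omega\subset\mathbb R^3$ and a constant $\rho_*$. For each small $\lambda>0$ and each $n\ge2$ we are given disjoint open balls $B_i=B(x_i,r)\subset\Omega$, $1\le i\le n$, with $\frac{4\pi}3nr^3=\lambda$. The balls may touch. Write $I_J=\bigcup_{i\in J}B_i$, and $I$ for the union of all the balls. We always assume
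$$\frac1n\sum_i\delta_{x_i}\rightharpoonup\rho\,dx\quad(n\to\infty),\qquad \|\rho\|_\infty\le\rho_*, \tag{A0}$$
where $\rho$ may depend on $\lambda$.

Let $H=\{v\in L^6(\mathbb R^3)^3:\nabla v\in L^2,\ \operatorname{div}v=0\}$ and let $D$ be the symmetric gradient. The $L^2(\mathbb R^3)$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. For $f\in L^1\cap L^\infty$, the velocity of the suspension is the unique $u_n\in H_n:=\{\varphi\in H:D\varphi=0\text{ on }I\}$ with
$$2(Du_n,D\varphi)=\int f\cdot\varphi\qquad(\varphi\in H_n).$$
This is the weak form of the system in [GH]. Using forces $f_n\to f$ in $L^{6/5}$, as is done there, changes $u_n$ by $o(1)$ in $H$. We write $u$ for any weak accumulation point of $(u_n)$.

Put $a=\frac52\lambda\rho$. Einstein's approximation is the solution $u_E\in H$ of
$$2\big((1+a)Du_E,D\varphi\big)=\int f\cdot\varphi\qquad(\varphi\in H).$$
Finally, set
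$$d_i=\min_{j\ne i}|x_i-x_j|,\qquad h_i=(r/d_i)^3,\qquad \langle b\rangle=\frac1n\sum_ib_i,\qquad \Theta_p=\limsup_{n\to\infty}\langle h^p\rangle^{1/p}.$$
Inside $\langle\cdot\rangle$, functions are evaluated at $x_i$. Constants, including those in hypotheses, never depend on $n$ or $\lambda$. We take $\lambda$ small in terms of the fixed parameters.

### 1.2 Previous results

When $\min_id_i\ge cn^{-1/3}$, Einstein's formula was proved in [HW, NS], and the $\lambda^2$ correction was studied in [GVH, GVM].

For deterministic configurations with close particles, the best result I know is that of Gérard-Varet and Höfer [GH]. They assume
$$d_i\ge Mr\quad\text{for all }i,\text{ with }M>2,\tag{B1}$$
$$\#\{i:d_i\le\eta n^{-1/3}\}\le C\eta^\alpha n\quad\text{for all }\eta>0,\text{ with }\alpha>0.\tag{B2}$$
They prove $\|\nabla(u-u_E)\|_p=O(\lambda^{1+\delta})$ for
$$1<p<1+\frac{\alpha}{6+\alpha},\qquad \delta=\frac1p-\frac6{6+(2-p)\alpha}.$$
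In the Poisson-like case $\alpha=3$ this means $p<4/3$ and $\delta<1/3$. Using estimates of Duerinckx [D], they also replace (B1) by a bound on $\langle(d/r-2)^{-s}\rangle$ for some $s>1$, with further restrictions on $p$.

For stationary ergodic suspensions, the best result I know is that of Duerinckx and Gloria [DG1, Theorem 5.1]. Let $\lambda_2$ be the two-point intensity and $\ell$ the minimal distance. Under uniform separation, they bound the error in the effective viscosity by
$$C\lambda_2\log\Big(2+\frac{\lambda}{\lambda_2(1+\ell)^3}\Big),$$
and they show by examples that this is optimal in general. Under moment conditions with a parameter $\kappa>1$ on gaps or on cluster sizes (see also [D, DG2]), there is an additional error $K_\kappa\lambda_2^{1-1/\kappa}\lambda^{1/\kappa}$. They also treat general shapes and higher orders, which I do not consider.

These results give sufficient conditions for Einstein's formula. They do not decide whether a clustered suspension could satisfy it through cancellations.

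### 1.3 New results

Let $\mathcal S$ be the space of symmetric trace-free matrices. Fix an orthonormal basis $S_1,\dots,S_5$ with $S_1=\operatorname{diag}(2,-1,-1)/\sqrt6$. For an $\mathcal S$-valued field $F$, define
$$Q_J(F)=\inf\{\|Dw\|^2:\ w\in H,\ Dw=F\text{ on }I_J\}\in[0,\infty].$$
We omit $J$ when it contains all indices. For a single ball $B$, Einstein's computation gives $Q(S)=\frac52|B||S|^2$.

**Theorem 1 (clustering cannot cancel).** *There are universal constants $c>0$ and $\gamma>1$ such that every finite family of disjoint balls of equal radius satisfies*
$$\frac1{5|I|}\sum_{k=1}^5Q(S_k)\ \ge\ \frac52+c\,\langle h^\gamma\rangle .$$

Let $v_f\in H$ be the Stokes flow with force $f$ and no particles. Fix divergence-free fields $v_k\in C_c^\infty$ equal to $S_kx$ on $\Omega$. Put $f_k=-\Delta v_k$, and let $u_n^k,u^k,u_E^k$ be the flows with force $f_k$.

Call the indices in $\mathcal B=\{i:d_i<4r\}$ *crowded*, and let $\mathcal G$ be the set of the others. Consider the following properties as $\lambda\to0$.

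- **(E)** *Einstein's formula holds:* $\limsup_n|\int\tilde f\cdot(u_n-u_E)|=o(\lambda)$ for all $f,\tilde f\in C_c^\infty$.
- **(N)** *No clustering:* $\limsup_n\frac1n\#\{i:d_i\le Lr\}\to0$ for every $L$. Equivalently, $\Theta_1\to0$.
- **(C)** *The crowded balls alone are negligible:* $\limsup_nQ_{\mathcal B}(Dv_f)=o(\lambda)$ for all $f\in C_c^\infty$.

**Theorem 2 (criterion).** *Under (A0) alone, (E) holds if and only if both (N) and (C) hold. Moreover, for every $n$,*
$$\sum_{k=1}^5\int f_k\cdot(u_E^k-u_n^k)\ \ge\ c\lambda^2+c\lambda\langle h^\gamma\rangle. \tag{1}$$

Theorem 4(b) shows that (C) can be dropped under (B1), and under much weaker conditions.

**Theorem 3 (optimal rates).** *Assume (A0) and (B1), and let $1<p<\infty$.*

*(a) We have $\|\nabla(u-u_E)\|_p\le C\lambda\Theta_p$. If (B2) also holds, then*
$$\|\nabla(u-u_E)\|_p\le C\,e_{\alpha,p}(\lambda),\qquad e_{\alpha,p}(\lambda)=\begin{cases}\lambda^{1+\alpha/(3p)},&\alpha<3p,\\ \lambda^2|\log\lambda|^{1/p},&\alpha=3p,\\ \lambda^2,&\alpha>3p.\end{cases}$$
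*If $p<3$, the same bounds hold for $\limsup_n\|u_n-u_E\|_{L^q(K)}$, for $K$ compact, $q\le\frac{3p}{3-p}$ and $q<6$.*

*(b) For every $M>2$, $\alpha>0$ and $p$, there is a family satisfying (A0), (B1) and (B2) such that $\max_k\|\nabla(u^k-u^k_E)\|_p\ge c\,e_{\alpha,p}(\lambda)$, the limits being taken along any common subsequence.*

For $\alpha=3$ this gives $\delta=1/p$ for all $p>1$. Since $\Theta_p^p\le\Theta_1\le\Theta_\gamma$, estimate (1) and part (a) also show the following. Under (B1), an error $O(\lambda^{1+\delta})$ holds for some $\delta>0$ *if and only if* $\Theta_1=O(\lambda^{\delta'})$ for some $\delta'>0$.

To treat contacts, partition $\mathcal B$ into groups in any way such that balls in different groups do not touch. For $i$ in a group $\mathcal C$, set
$$\ell_i=\frac{\operatorname{diam}I_{\mathcal C}}r,\qquad g_i=\min\Big\{1,\frac{\operatorname{dist}(B_i,I\setminus I_{\mathcal C})}r\Big\},\qquad \omega_i=\frac{\ell_i^4}{g_i}.$$
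For $i\in\mathcal G$ set $\omega_i=h_i$. Let $W_s=\limsup_n\langle\omega^s\rangle^{1/s}$.

Singleton groups give $\omega_i\simeq(d_i/r-2)^{-1}$ on $\mathcal B$. The components of the graph $|x_i-x_j|<3r$ give $\omega_i=\ell_i^4$ and allow contacts.

**Theorem 4 (no separation).** *Assume only (A0).*

*(a) For $K$ compact, $1\le q<3/2$ and $1<s<\infty$,*
$$\limsup_n\|u_n-u_E\|_{L^q(K)}\le C\lambda W_1,\qquad \|\nabla(u-u_E)\|_{\frac{2s}{s+1}}\le C\lambda\sqrt{W_1W_s}.$$

*(b) Suppose the weights are uniformly integrable:*
$$\lim_{t\to\infty}\limsup_{\lambda\to0}\limsup_{n}\langle\omega1_{\omega>t}\rangle=0 .$$
*Then (E) is equivalent to (N). This applies under (B1), and whenever the inverse gaps $(d_i/r-2)^{-1}$ are uniformly integrable.*

*(c) A bounded first moment does not suffice. There is a family satisfying (A0), (B2) with $\alpha=3$ (hence (N)), and $\langle(d/r-2)^{-1}\rangle\le C$, for which (E) fails.*

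For random hard spheres with no minimal gap, part (a) gives the error $\lambda^2|\log\lambda|$ (Corollary 10). This avoids the loss $\lambda^{-1/\kappa}$ in the bound quoted from [DG1].

The exponent $\gamma$ comes from a compactness argument and is not explicit. I do not claim that the power $\ell_i^4$ is optimal.

**Credit for methods.** Identity (4) below is the Hashin–Shtrikman principle [HS]. Reducing its equality case to a Newtonian potential is familiar from the Eshelby and Pólya–Szegő problems [KM, L]. Comparison with cell problems, and the weight $h_i$, come from [DG1, DG3]. Cutting off vector potentials in thin gaps is used in [D].

## 2. Preliminaries

**The projection $\Gamma$.** Let $\Gamma$ be the orthogonal projection of $L^2(\mathbb R^3;\mathcal S)$ onto $\{Dw:w\in H\}$. It is a Fourier multiplier. Let $(e,b_1,b_2)$ be an orthonormal basis with $e=\xi/|\xi|$. Then $\Gamma(\xi)$ projects onto the span of the two matrices $E_m=(e\otimes b_m+b_m\otimes e)/\sqrt2$. Hence
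$$\operatorname{tr}\Gamma(\xi)=2,\qquad \sum_k(\Gamma(\xi)S_k)S_k=E_1^2+E_2^2=\tfrac12(\mathrm{Id}+e\otimes e),\qquad \sum_kS_k^2=\tfrac53\mathrm{Id}. \tag{2}$$
By Calderón–Zygmund theory, $\Gamma$ is bounded on $L^p$, and $\|\nabla w\|_p\le C_p\|Dw\|_p$ for $w\in H$, when $1<p<\infty$.

The classical one-ball solution (see [GH, §2]) is $V_S=Sx$ for $|x|\le1$ and
$$V_S=\frac52(x\cdot Sx)\frac{x}{|x|^5}+\frac{Sx}{|x|^5}-\frac52(x\cdot Sx)\frac x{|x|^7}\qquad(|x|>1).$$
It satisfies
$$DV_S=\tfrac52\Gamma(S1_{B(0,1)}),\qquad \|DV_S\|^2=\tfrac52|B(0,1)||S|^2. \tag{3}$$
In particular, $\Gamma(S1_U)=\frac25S$ on $U$ for every ball $U$.

**The functional $Q$.** Clearly $Q_J(F+G)\le2Q_J(F)+2Q_J(G)$ and $Q_J(F)\ge\int_{I_J}|F|^2$, and $Q_J$ increases with $J$.

Let $\tau\in L^2$ vanish outside $I_J$. If $Dw=F$ on $I_J$, then $(Dw,\Gamma\tau)=(F,\tau)$. Expanding $\|Dw-\Gamma\tau\|^2$ gives
$$Q_J(F)=2(\tau,F)-\|\Gamma\tau\|^2+Q_J(F-\Gamma\tau). \tag{4}$$

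Let $X\subset L^2(\mathbb R^3;\mathcal S)$ consist of the fields that vanish outside $I$ and, on each $B_i$, are the symmetric gradient of an $H^1(B_i)$ field. It is closed by Korn's inequality. Its orthogonal projection $P$ acts ball by ball, and $PDw=1_IDw$ for $w\in H$.

We use the following standard consequence of Korn's inequality and Bogovskii's operator [GH, §4]. For $F\in X$ and $\beta>1$ there is a divergence-free $w_i\in H_0^1(B(x_i,\beta r))$ with $Dw_i=F$ on $B_i$ and $\|Dw_i\|\le C_\beta\|F\|_{L^2(B_i)}$. The cells $B(x_i,d_i/2)\supset B_i$ are disjoint, so
$$Q(F)\le C\|F\|^2\quad\text{for }F\in X,\text{ provided that }F=0\text{ on }I_{\mathcal B}\text{ or that (B1) holds.} \tag{5}$$
Disjointness of the cells also gives $\sum_id_i^3\le C$. By Cauchy–Schwarz,
$$W_1\ge\Theta_1\ge c\lambda. \tag{6}$$

**Reduction to a quadratic form.** Call $v\in H$ *regular* if $\nabla v$ is bounded and uniformly continuous. For $f\in L^1\cap L^\infty$, the field $v=v_f$ is regular, because $\nabla v$ is the convolution of $f$ with a kernel bounded by $C|x|^{-2}$.

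Let $b(x)\in\operatorname{End}(\mathcal S)$ satisfy $|b|\le C\lambda1_\Omega$. The flow $u^b$ with viscosity $1+b$ and force $f$ solves $Du^b+\Gamma bDu^b=Dv$. Thus
$$Du^b=\sum_{j\ge0}(-\Gamma b)^jDv,\qquad \|(\Gamma b)^jDv\|_p\le C(C_p\lambda)^j\quad(j\ge1). \tag{7}$$

Let $\Pi_n$ be the orthogonal projection of $H$ onto $H_n$, so that $u_n=\Pi_nv_f$. Define the symmetric bilinear form
$$R_n(v,\varphi)=(D(v-\Pi_nv),D\varphi)-(aDv,D\varphi).$$
Then $R_n(v,v)=Q(Dv)-\int a|Dv|^2$. By (7) with $b=a$,
$$(D(u_E-u_n),D\varphi)=R_n(v_f,\varphi)+(Z,D\varphi),\qquad Z=(\Gamma a)^2Dv_f+O(\lambda^3)=O(\lambda^2). \tag{8}$$
The bounds on $Z$ hold in each $L^p$, $1<p<\infty$. For $\varphi=v_{\tilde f}$, the left side of (8) equals $\frac12\int\tilde f\cdot(u_E-u_n)$.

## 3. Proof of Theorem 1

For a finite set $Y$, let $N_Y(x)=\sum_{y\in Y}|x-y|^{-1}$.

**Lemma 5.** *For every $C_0$ there are $k_0\ge6$ and $c>0$ with the following property. If $Y$ is finite, $\min_{y\in Y}|y|=1$, and $\#\{y\in Y:|y|\le t\}\le C_0t^6$ for all $t\ge1$, then*
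$$\max_{6\le k\le k_0}|\nabla^kN_Y(0)|\ge c .$$

*Proof.* Otherwise there are such sets $Y_l$ with $|\nabla^kN_{Y_l}(0)|\le1/l$ for $6\le k\le l$. Along a subsequence, their counting measures converge vaguely to a locally finite sum $\nu$ of point masses. The measure $\nu$ is supported in $\{|y|\ge1\}$, has an atom on the unit sphere, and obeys the same growth bound.

For $k\ge6$ we have $\nabla^k|y|^{-1}=O(|y|^{-7})$ at infinity. Also $\sum_{y\in Y_l,\,|y|>t}|y|^{-7}\le C/t$, uniformly in $l$. Therefore
$$W(x)=\int\nabla_x^6|x-y|^{-1}\,d\nu(y)$$
is harmonic on the connected open set $\mathbb R^3\setminus\operatorname{supp}\nu$, and it vanishes at $0$ together with all its derivatives. By analyticity $W\equiv0$. But $W$ is unbounded near each atom of $\nu$, a contradiction. ∎

To prove the theorem, scale so that $r=1$. For a single ball we put $h=0$ and there is equality, so let $n\ge2$.

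**Step 1: reduction to Newtonian potentials.** Apply (4) with $F=S_k$ and $\tau=\frac52S_k1_I$, and put $G_k=S_k-\frac52\Gamma(S_k1_I)$. By (2) and Plancherel, $\sum_k\|\Gamma(S_k1_I)\|^2=2|I|$. Hence
$$\sum_kQ(S_k)=\frac{25}2|I|+\sum_kQ(G_k)\ge\frac{25}2|I|+\sum_k\int_I|G_k|^2 .$$

Let $N_i(x)=\sum_{j\ne i}|x-x_j|^{-1}$. By Newton's theorem, $\nabla^2\Delta^{-1}1_I=\frac13(\mathrm{Id}-\nabla^2N_i)$ on $B_i$. So (2) gives, on $B_i$,
$$\sum_kG_kS_k=\tfrac53\mathrm{Id}-\tfrac54\big(\mathrm{Id}+\nabla^2\Delta^{-1}1_I\big)=\tfrac5{12}\nabla^2N_i .$$
It therefore suffices to find a universal $\beta>3$ such that
$$\sum_i\int_{B_i}|\nabla^2N_i|^2\ge c\sum_id_i^{-\beta}. \tag{9}$$
The theorem then holds with $\gamma=\beta/3$.

**Step 2: tame indices.** Call $i$ *tame* if
$$d_j\ge\frac{d_i}{2(1+|x_j-x_i|/d_i)}\qquad\text{for all }j .$$
For tame $i$, let $Y=\{(x_j-x_i)/d_i:j\ne i\}$. For $t\ge1$, the points of $Y$ with $|y|\le t$ are $1/(4t)$-separated. So Lemma 5 applies with a universal $C_0$, and $|\nabla^kN_i(x_i)|\ge c\,d_i^{-k-1}$ for some $6\le k\le k_0$.

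Set $\beta=2k_0+2\ge14$. Since $N_i$ is harmonic in $B_i$ and $d_i\ge2$, interior estimates give
$$\int_{B_i}|\nabla^2N_i|^2\ge c\,d_i^{-\beta}\qquad\text{for tame }i .$$

**Step 3: tame indices carry half of the sum.** If $i$ is not tame, choose an index $j=\pi(i)$ that violates the condition. Then $d_i>2d_j$ and $|x_i-x_j|<d_i^2/(2d_j)$.

Fix $j$ and $l\ge1$. The points $x_i$ with $\pi(i)=j$ and $2^ld_j\le d_i<2^{l+1}d_j$ are $2^ld_j$-separated and lie in $B(x_j,2^{2l+1}d_j)$. There are at most $(1+2^{l+2})^3\le2^{3l+9}$ of them. Hence
$$\sum_{i\text{ not tame}}d_i^{-\beta}\le\sum_jd_j^{-\beta}\sum_{l\ge1}2^{9-(\beta-3)l}\le\frac12\sum_jd_j^{-\beta}.$$
Together with Step 2 this proves (9). ∎

## 4. The basic expansion and the proof of Theorem 2

**Lemma 6.** *(a) For $i\in\mathcal G$ and $S\in\mathcal S$ there is a divergence-free $z_i\in H_0^1(B(x_i,d_i/2))$ with $Dz_i=S$ on $B_i$ and $\|Dz_i\|^2\le(\frac52+Ch_i)|B_i||S|^2$.*

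*(b) Let the balls $B(y_j,t_j)$ be disjoint, and let $\tau_j\in L^2(\mathbb R^3;\mathcal S)$ vanish outside $B(y_j,t_j/2)$. Then*
$$\Big\|\Gamma\sum_j\tau_j\Big\|^2\le\sum_j\Big(\|\Gamma\tau_j\|^2+Ct_j^{-3}\|\tau_j\|_1^2\Big).$$

*Proof.* (a) Take $x_i=0$, $r=1$ and $t=d_i/2\ge2$. Cut off $V_S$ in the annulus $t/2<|x|<t$. Since $V_S$ has zero flux through spheres, Bogovskii's operator corrects the divergence within that annulus. There $|V_S|\le C|S|t^{-2}$ and $|\nabla V_S|\le C|S|t^{-3}$, so the energy in the annulus is at most $C|S|^2t^{-3}$. Now use (3).

(b) Let $\varphi\in H$. On $U_j=B(y_j,t_j)$ write $\varphi=\varphi_0+\varphi_1$, where $\varphi_0\in H_0^1(U_j)$ is divergence-free and $\varphi_1$ solves the homogeneous Stokes system. Then $D\varphi_0\perp D\varphi_1$ in $L^2(U_j)$.

Extending $\varphi_0$ by zero gives $|(\tau_j,D\varphi_0)|\le\|\Gamma\tau_j\|\|D\varphi_0\|$. Since $D\varphi_1$ is biharmonic, interior estimates give
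$$|(\tau_j,D\varphi_1)|\le Ct_j^{-3/2}\|\tau_j\|_1\|D\varphi_1\|_{L^2(U_j)}.$$
Therefore
$$|(\tau_j,D\varphi)|\le\big(\|\Gamma\tau_j\|^2+Ct_j^{-3}\|\tau_j\|_1^2\big)^{1/2}\|D\varphi\|_{L^2(U_j)}.$$
Sum over $j$, apply Cauchy–Schwarz, and take the supremum over $\|D\varphi\|\le1$. ∎

For a continuous field $F$, let $\delta_n(F)$ denote any quantity of the form
$$C\lambda\langle h|F|^2\rangle+o(1)\qquad(n\to\infty),$$
with $C$ independent of $F$.

**Proposition 7.** *For every continuous $F\in L^2(\mathbb R^3;\mathcal S)$,*
$$\tfrac12Q_{\mathcal B}(PF)-\delta_n(F)\ \le\ Q(PF)-\int a|F|^2\ \le\ CQ_{\mathcal B}(PF)+\delta_n(F).$$
*If $F=Dv$ with $v$ regular, the middle term is $R_n(v,v)$.*

*Proof.* Put $\bar F=\sum_{i\in\mathcal G}F(x_i)1_{B_i}$, $\tau=\frac52\bar F$ and $e=\int a|F|^2$. By (A0), and since $h_i>4^{-3}$ on $\mathcal B$, we have $|\frac52\|\bar F\|^2-e|\le\delta_n$.

Let $z=\sum_{i\in\mathcal G}z_i$, with $z_i$ given by Lemma 6(a) for $S=F(x_i)$. Then $Dz=\bar F$ on $I$ and $\|Dz\|^2\le e+\delta_n$. Lemma 6(b), applied to the cells $B(x_i,d_i/2)$ with $i\in\mathcal G$, and (3) give
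$$\Lambda:=2(\tau,\bar F)-\|\Gamma\tau\|^2\ge e-\delta_n .$$
Since $\|Dz-\Gamma\tau\|^2=\|Dz\|^2-\Lambda$, it follows that
$$|\Lambda-e|+\|Dz-\Gamma\tau\|^2\le\delta_n .$$

The field $F'=1_{I_{\mathcal G}}PF-\bar F$ belongs to $X$, and $\|F'\|=o(1)$ by uniform continuity of $F$ on $\Omega$. So $Q(F')=o(1)$ by (5). By (4),
$$Q(PF)=\Lambda+o(1)+Q(PF-\Gamma\tau).$$
On $I$ we have $PF-\Gamma\tau=1_{I_{\mathcal B}}PF+(Dz-\Gamma\tau)+F'$. Therefore
$$\tfrac12Q(1_{I_{\mathcal B}}PF)-\delta_n\le Q(PF)-e\le2Q(1_{I_{\mathcal B}}PF)+\delta_n .$$

It remains to check that $Q_{\mathcal B}(PF)\le Q(1_{I_{\mathcal B}}PF)\le CQ_{\mathcal B}(PF)$. The first inequality is clear. For the second, let $Dw=PF$ on $I_{\mathcal B}$. Then $1_{I_{\mathcal B}}PF=Dw-1_{I_{\mathcal G}}Dw$ on $I$, and (5) applies to the last term. ∎

**Proof of Theorem 2.** Take $f=f_k$ and $\varphi=v_k$ in (8), and sum over $k$:
$$\frac12\sum_k\int f_k\cdot(u_E^k-u_n^k)=\sum_kQ(S_k)-\frac{25}2\lambda+\sum_k\|\Gamma(aS_k)\|^2+O(\lambda^3).$$
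By (2), $\sum_k\|\Gamma(aS_k)\|^2=2\|a\|^2\ge c\lambda^2$. Theorem 1 now gives (1). In particular (E) forces $\Theta_\gamma\to0$, which implies (N).

By (8) and polarization, (E) is equivalent to
$$\limsup_n|R_n(v_f,v_f)|=o(\lambda)\qquad\text{for all }f\in C_c^\infty .$$
Under (N) we have $\limsup_n\delta_n(Dv_f)=o(\lambda)$. So, under (N), Proposition 7 shows that (E) is equivalent to (C). ∎

## 5. Proof of Theorem 3

### 5.1 A pointwise form of Einstein's formula

To reach every $p$, we show that the limit equation is local, although no stationarity is assumed.

**Proposition 8.** *Assume (A0) and (B1). Every subsequence has a further subsequence along which the following hold.*

*There is a symmetric field $A(x)\in\operatorname{End}(\mathcal S)$ with $|A|\le C\lambda1_\Omega$ such that, for every $f$, $u_n$ converges weakly to the flow with viscosity $1+A$.*

*For $\beta\in\{1,\gamma\}$, the measures $\frac1n\sum_ih_i^\beta\delta_{x_i}$ converge to densities $m_\beta$. Almost everywhere,*
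$$|A-a\,\mathrm{Id}|\le C\lambda m_1+C\lambda^21_\Omega,\qquad \operatorname{tr}(A-a\,\mathrm{Id})\ge c\lambda m_\gamma. \tag{10}$$

*For every ball $U$ and every $S\in\mathcal S$, with $J(U)=\{i:B_i\subset U\}$,*
$$\int_US:AS\ge\limsup_nQ_{J(U)}(S). \tag{11}$$

*Proof.* The densities $m_\beta\le\rho$ exist along a subsequence because $h_i\le1$.

*Step 1: the polarization operator.* Let $F\in X$. By (5) there is $w\in H$ with $Dw=F$ on $I$ and $\|Dw\|\le C\|F\|$. Then
$$\|F\|^2=(\Gamma F,Dw)\le C\|\Gamma F\|\|F\|.$$
So $G_n=P\Gamma|_X$ is uniformly coercive. The operator $T_n=G_n^{-1}P$ is symmetric, and $0\le(T_nF,F)\le C\int_I|F|^2$ for all $F\in L^2$.

We have $\Gamma T_nF=PF$ on $I$. By (4), $\Gamma T_nF$ is the strain of the minimizer for $Q(PF)$. Thus
$$Q(PF)=(T_nF,F),\qquad Du_n=(1-\Gamma T_n)Dv_f .$$
Along a subsequence, $T_n\to T$ in the weak operator topology. We have $T=1_\Omega T1_\Omega$, and $0\le T\le C\lambda$ by (A0). Define
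$$A=T(1-\Gamma T)^{-1}=(1-T\Gamma)^{-1}T=\sum_{j\ge0}T^{1/2}\big(T^{1/2}\Gamma T^{1/2}\big)^jT^{1/2}.$$
Then $0\le A-T\le C\lambda^2$. The weak limit $Du=(1-\Gamma T)Dv_f$ satisfies $Du+\Gamma ADu=Dv_f$.

*Step 2: locality.* Let $\phi\in C_c^\infty$ be scalar. The projection $P$ commutes with multiplication by $\sum_i\phi(x_i)1_{B_i}$, so $\|[P,\phi]\|\le2r\|\nabla\phi\|_\infty\to0$. The commutator $[\Gamma,\phi]$ is compact on $L^2$, as it is for every smooth zero-homogeneous multiplier (the first commutation lemma in [T]).

Let $\tau_n=T_nF$, so that $\tau_n\rightharpoonup TF$. With errors tending to zero in $L^2$,
$$G_nP(\phi\tau_n)=P\big(\phi\Gamma\tau_n+[\Gamma,\phi]\tau_n\big)+o(1)=P\big(\phi F+[\Gamma,\phi]TF\big)+o(1).$$
Apply $G_n^{-1}$ and pass to the weak limit. This gives $\phi T=T\phi+T[\Gamma,\phi]T$, that is,
$$(1-T\Gamma)\phi T=T\phi(1-\Gamma T).$$
Hence $\phi A=A\phi$ for all such $\phi$. So $A$ is multiplication by a matrix field, and $|A|\le C\lambda1_\Omega$.

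*Step 3: the bounds.* Let $F\in C_c$. By (5), $Q_{\mathcal B}(PF)\le C\int_{I_{\mathcal B}}|F|^2\le\delta_n(F)$. Proposition 7 then gives
$$\Big|(TF,F)-\int a|F|^2\Big|\le C\lambda\int m_1|F|^2 .$$
Together with $\|A-T\|\le C\lambda^2$, this proves the first bound in (10).

Inequality (11) follows from $A\ge T$ and $Q(P(S1_U))\ge Q_{J(U)}(S)$.

Finally, sum (11) over $S=S_k$ and apply Theorem 1 to the subfamily $J(U)$. For centres at a fixed positive distance from the complement of $U$, the values of $h_i$ computed in the subfamily and in the full family differ by $O(r^3)$. Hence $\int_U\operatorname{tr}A\ge\int_U(5a+c\lambda m_\gamma)$ for every ball $U$. This proves the second bound in (10). ∎

### 5.2 Proof of part (a)

Given $u$, pass to a subsequence as in Proposition 8. Applying (7) to $A$ and to $a$ gives
$$D(u_E-u)=\Gamma\big((A-a)Dv_f\big)+O_{L^p}(\lambda^2). \tag{12}$$
By Hölder's inequality and (A0), $\int m_1\phi\le\Theta_p(\int\rho|\phi|^{p'})^{1/p'}$ for $\phi\in C_c$. So $\|m_1\|_p\le C\Theta_p$. Now (10), (12) and (6) give $\|\nabla(u-u_E)\|_p\le C\lambda\Theta_p$.

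Under (B2), $\frac1n\#\{i:h_i\ge t\}\le C(\lambda/t)^{\alpha/3}$. Therefore
$$\Theta_p^p\le\lambda^p+C\lambda^{\alpha/3}\int_\lambda^1t^{p-1-\alpha/3}\,dt,$$
which gives the three rates. The bounds on $u_n-u_E$ follow from the Sobolev and Rellich embeddings. ∎

### 5.3 Proof of part (b)

Take $\Omega=B(0,2)$, and let $\mathcal O$ be the ball of volume one centred at $0$. Put $\varepsilon=n^{-1/3}$. The *lattice configuration* consists of $n$ points of $\varepsilon\mathbb Z^3$ nearest to $0$. It satisfies (A0) with $\rho=1_{\mathcal O}$, (B1), and (B2) for every $\alpha$.

**The case $\alpha>3p$.** Use the lattice configuration and (1). The claim follows from
$$\int f_k\cdot(u_E^k-u^k)=2(Dv_k,D(u^k_E-u^k))\le C\|\nabla(u_E^k-u^k)\|_p .$$

For the other two cases we choose disjoint balls $U_j\subset\mathcal O$ of volumes $\theta_j$, and numbers $M\le L_j\le\lambda^{-2/9}$. We then modify the lattice configuration as follows. Whenever $y$ and $y+\varepsilon e_1$ are points of the configuration in $U_j$ and $y_1/\varepsilon$ is even, move the second point to $y+L_jre_1$.

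This preserves (A0) and (B1). Paired points in $U_j$ have $d_i=L_jr$. Their number is at most $C\theta_jn$ for every $n$, and is $(\theta_j+o(1))n$ as $n\to\infty$. All other points have $d_i\ge\varepsilon/2$.

Let $U=\bigcup_jU_j$. By (10), $|A-a|\le C\lambda L_j^{-3}$ on $U_j$, and $|A-a|\le C\lambda^21_\Omega$ outside $U$. So (12) becomes
$$D(u_E^k-u^k)=\Gamma\big(1_U(A-a)S_k\big)+O_{L^p}(\lambda^2). \tag{13}$$

**The case $\alpha<3p$.** Take a single ball $U$, with $\theta=\lambda^{\alpha/3}$ and $L=M$. Then (B2) holds, and $m_\gamma=M^{-3\gamma}$ on $U$. By (3) and (10),
$$\sum_k\big(\Gamma(1_U(A-a)S_k),S_k1_U\big)=\frac25\int_U\operatorname{tr}(A-a\,\mathrm{Id})\ge c\lambda\theta .$$
Hölder's inequality and (13) give $\max_k\|D(u_E^k-u^k)\|_p\ge c\lambda\theta^{1/p}-C\lambda^2$, as required.

**The case $\alpha=3p$.** Take $L_j=2^j$ for the $N\simeq|\log\lambda|$ integers $j$ with $\lambda^{-1/9}\le2^j\le\lambda^{-2/9}$. Put $\theta_j=(\lambda L_j^3)^p\le\lambda^{p/3}$, and place the balls $U_j$ at mutual distances at least $c/N$. Summing a geometric series shows that (B2) holds.

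The formula for $V_S$ gives $S_1:DV_{S_1}=-5L^{-3}+O(L^{-4})$ on $B(Le_1,1)$. So for a pair $B,B'$ in $U_j$ and $\tau=\frac52S_11_{B\cup B'}$,
$$2(\tau,S_1)-\|\Gamma\tau\|^2=5|B|\big(1+5L_j^{-3}+O(L_j^{-4})\big).$$
Apply (4) to the sum of these fields over the pairs contained in $U_j$. Use Lemma 6(b) with cells of radius $\varepsilon/2$, which costs $C\lambda|B|$ per pair. By (11),
$$\int_{U_j}S_1:(A-a)S_1\ge\tfrac52\lambda\theta_jL_j^{-3}.$$

Let $\psi=S_1\sum_j\theta_j^{-1/p'}1_{U_j}$, so that $\|\psi\|_{p'}=N^{1/p'}$. By (3), $\Gamma(S_11_{U_l})$ equals $\frac25S_1$ on $U_l$, and is $O(N^3\theta_l)$ on $U_j$ for $j\ne l$. Using $\theta_j^{1/p}L_j^{-3}=\lambda$, we get
$$\big(1_U(A-a)S_1,\Gamma\psi\big)\ge N\lambda^2-CN^3\sum_{j\ne l}\lambda L_j^{-3}\theta_j\theta_l^{1/p}\ge N\lambda^2-CN^5\lambda^{7/3}.$$
By (13), $\|D(u_E^1-u^1)\|_p\ge c\lambda^2N^{1/p}$ for small $\lambda$. ∎

## 6. Proof of Theorem 4

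### 6.1 The energy of the crowded balls

**Lemma 9.** *For regular $v$,*
$$Q_{\mathcal B}(Dv)\le Cr^3\sum_{i\in\mathcal B}\omega_i\sup_{B(x_i,3\ell_ir)}|\nabla v|^2 .$$

*Proof.* Scale so that $r=1$. Fix a group $\mathcal C$ of diameter $\ell$, and put one of its centres at the origin. Let $B^*=B(0,\ell+1)$, $L=\sup_{B^*}|\nabla v|$ and $\tilde v=v-v(0)$. Note that $B^*\subset B(x_i,3\ell)$ for every $i\in\mathcal C$.

*A potential that vanishes in the gaps.* The field $\Phi(x)=\int_0^1t\,\tilde v(tx)\times x\,dt$ satisfies $\operatorname{curl}\Phi=\tilde v$, and $|\Phi|+|\nabla\Phi|\le C\ell^2L$ on $B^*$.

Call $(i,j)$ *close* if $i\in\mathcal C$, $j\notin\mathcal C$ and $|x_i-x_j|\le2.1$. Let $z_{ij}$ be the midpoint of $x_i$ and $x_j$. A ball containing three centres has radius at least $2/\sqrt3$. So the midpoints of distinct close pairs are at distance at least $2/\sqrt3-1.05>0.1$.

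Fix $\vartheta\in C_c^\infty(B(0,1/20))$ with $\vartheta(0)=1$, and set
$$\Psi=\Phi-\nabla\sum_{(i,j)\text{ close}}\vartheta(x-z_{ij})\,\Phi(z_{ij})\cdot(x-z_{ij}).$$
Then $\operatorname{curl}\Psi=\tilde v$, $\Psi(z_{ij})=0$, and $|\Psi|+|\nabla\Psi|\le C\ell^2L$ on $B^*$.

*The cutoff.* Consider the disjoint closed sets
$$Y_1=\overline{I_{\mathcal C}},\qquad Y_0=\overline{I\setminus I_{\mathcal C}}\cup\{\operatorname{dist}(\cdot,Y_1)\ge1\},$$
and put $\sigma=\operatorname{dist}(\cdot,Y_0)+\operatorname{dist}(\cdot,Y_1)$.

Let $\Delta_0,\Delta_1$ be regularized distances to these sets [S, Ch. VI, §2]. They are comparable to the distances, smooth where positive, and satisfy $|\nabla^k\Delta_m|\le C\Delta_m^{1-k}$. Put $\chi=\zeta(\Delta_1/(\Delta_0+\Delta_1))$, where $\zeta$ is smooth, equals $1$ on $[0,\frac13]$ and vanishes on $[\frac23,1]$. Then $\chi=1$ near $Y_1$, $\chi=0$ near $Y_0$, and $|\nabla^k\chi|\le C\sigma^{-k}$ for $k=1,2$.

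The field
$$w_{\mathcal C}=\operatorname{curl}(\chi\Psi)=\chi\tilde v+\nabla\chi\times\Psi$$
belongs to $H$, equals $\tilde v$ on $I_{\mathcal C}$, and vanishes on all other balls. Its support has volume at most $C\#\mathcal C$. On $Y_1\cup\{\sigma\ge0.1\}$ we have $|\nabla w_{\mathcal C}|\le C\ell^2L$.

*The thin region.* Let $x\notin Y_0\cup Y_1$ and $\sigma(x)\le t\le0.1$. Then $\sigma(x)=|x-x_i|+|x-x_j|-2$ for some close pair $(i,j)$, and $\sigma(x)\ge g_i$. Both $|x-x_i|$ and $|x-x_j|$ lie in $[1,1+t]$. Adding and subtracting their squares gives
$$|x-z_{ij}|^2\le3t,\qquad |(x-z_{ij})\cdot(x_i-x_j)|\le\tfrac32t .$$
So, for a given pair, such points fill a volume at most $Ct^2$.

Taking $t=\sigma(x)$ gives $|\Psi(x)|\le C\ell^2L\sigma^{1/2}$, and hence $|\nabla w_{\mathcal C}|^2\le C\ell^4L^2\sigma^{-3}$. Summing over dyadic values of $\sigma\ge g_i$, each close pair contributes at most $C\ell^4L^2/g_i$ to the energy. Each $i$ belongs to a bounded number of close pairs, so
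$$\|\nabla w_{\mathcal C}\|^2\le CL^2\sum_{i\in\mathcal C}\omega_i .$$

The support of $w_{\mathcal C}$ lies in $\bigcup_{i\in\mathcal C}B(x_i,2)$, so these supports have bounded overlap. The field $\sum_{\mathcal C}w_{\mathcal C}$ is admissible for $Q_{\mathcal B}(Dv)$, and the lemma follows. ∎

### 6.2 Proof of parts (a) and (b)

We may assume $W_1<\infty$. Then $\max_i\ell_i^4=O(n)$, so $\max_i\ell_ir\to0$. For regular $v$, Proposition 7 and Lemma 9 give
$$|R_n(v,v)|\le C\lambda\langle\omega|\nabla v|^2\rangle+o(1),$$
with $C$ independent of $v$. Apply this to $tv\pm t^{-1}\varphi$, with $\varphi$ regular. Subtracting and optimizing in $t$ yields
$$\limsup_n|R_n(v,\varphi)|\le C\lambda\,W_1^{1/2}\|\nabla v\|_\infty\,\limsup_n\langle\omega|\nabla\varphi|^2\rangle^{1/2}. \tag{14}$$

First take $\varphi=v_{\tilde f}$, with $\tilde f$ bounded and supported in $K$. Since $q'>3$, we have $\|\nabla\varphi\|_\infty+\|\nabla\varphi\|\le C\|\tilde f\|_{q'}$. By (8), (14) and (6),
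$$\Big|\int\tilde f\cdot(u-u_E)\Big|\le C\lambda W_1\|\tilde f\|_{q'} .$$
Duality and Rellich's theorem give the first estimate in (a).

Next let $p=2s/(s+1)$, so that $p'=2s'$. For $F\in C_c^\infty(\mathbb R^3;\mathcal S)$, the field $\varphi$ with $D\varphi=\Gamma F$ is regular. By Hölder's inequality and (A0),
$$\limsup_n\langle\omega|\nabla\varphi|^2\rangle\le W_s\Big(\int\rho|\nabla\varphi|^{p'}\Big)^{2/p'}\le CW_s\|F\|_{p'}^2 .$$
Thus $|(D(u-u_E),F)|\le C\lambda\sqrt{W_1W_s}\,\|F\|_{p'}$, which gives the second estimate in (a).

For (b), note that for every $t$,
$$\langle\omega\rangle\le\langle h\rangle+t\,\frac{\#\mathcal B}{n}+\langle\omega1_{\omega>t}\rangle .$$
So (N) and uniform integrability give $W_1\to0$, and (a) gives (E). The converse is part of Theorem 2. ∎

### 6.3 Proof of part (c)

**A lubrication bound.** Consider two balls of radius $r$ centred on a line parallel to $e_1$, with gap $gr$, where $0<g\le1/4$. Their *neck* is the region between them within distance $r\sqrt g$ of that line. Let $y\in H^1_{\rm loc}$ be divergence-free and rigid on each ball, and let $U,U'$ be the $e_1$-velocities of the centres. We claim the classical estimate
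$$\int_{\rm neck}|\nabla y|^2\ge c\,\frac rg\,|U-U'|^2. \tag{15}$$

Take $r=1$. At distance $t\le\sqrt g$ from the axis, the neck has height at most $3g$. Let $\bar y(x_1,t)$ be the angular mean of the radial component of $y$. It vanishes on both spheres, because $y$ is rigid there.

The fluxes in the direction $e_1$ through the two spherical caps of radius $t$ are $\pi t^2U$ and $\pi t^2U'$. Incompressibility therefore gives $|\int\bar y\,dx_1|=t|U-U'|/2$. Hence
$$\int|\partial_1\bar y|^2\,dx_1\ge\frac{t^2|U-U'|^2}{4(3g)^3}.$$
Integrating against $2\pi t\,dt$ over $(0,\sqrt g)$ proves (15).

**The configuration.** Let $g=\lambda/\kappa$, where $\kappa\ge1$ is a constant to be fixed. A *chain* consists of $k=\lfloor(2(2+g)r)^{-1}\rfloor$ balls on a line parallel to $e_1$, with consecutive gaps $gr$ and with centres in the cube $[-\frac14,\frac14]^3\subset\mathcal O$.

Start from the lattice configuration of §5.3. For large $n$, insert $m=\lfloor\lambda n/k\rfloor\simeq\lambda^{4/3}n^{2/3}$ chains, on distinct lines with transverse coordinates in $\varepsilon(\mathbb Z+\frac12)^2$. Delete $mk$ lattice points from the cube. Choose both the lines and the deleted points to be asymptotically equidistributed.

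Then (A0) holds with $\rho=1_{\mathcal O}$. At most $\lambda n$ balls have $d_i=(2+g)r$, and the others have $d_i\ge\varepsilon/2$. So (B2) holds with $\alpha=3$, and
$$\langle(d/r-2)^{-1}\rangle\le\kappa+C\lambda^{1/3}.$$

**Failure of (E).** The constants below do not depend on $\kappa$. Suppose that $Q(S_1)\le3\lambda$ for some small $\lambda$ and some large $n$, and let $w$ be the minimizer. The field $y=S_1x-w$ is rigid on each ball, with axial velocities
$$U_i=\sqrt{2/3}\,x_i\cdot e_1-b_i,\qquad b_i=\frac1{|B_i|}\int_{B_i}w\cdot e_1 .$$
The chains have total volume $(1+o(1))\lambda^2$. By the Hölder and Sobolev inequalities, the mean of $|b_i|$ over all chain balls is at most $C\lambda^{-1/3}\|w\|_6\le C\lambda^{1/6}$.

On each chain, with $\bar U$ the mean of the $U_i$,
$$\sum_i|U_{i+1}-U_i|\ge\frac1k\sum_i|U_i-\bar U|\ge c-\frac2k\sum_i|b_i| .$$
Sum over the chains and apply Cauchy–Schwarz. This gives
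$$\sum_{\rm necks}|U_{i+1}-U_i|^2\ge c\,\frac mk\ge c\lambda nr^2 .$$
The necks are disjoint and have total volume at most $C\lambda^2$. By (15),
$$c\kappa\lambda=c\,\frac{\lambda^2}g\le\int_{\rm necks}|\nabla y|^2\le2\|\nabla w\|^2+C\lambda^2\le C\lambda .$$

This is impossible if $\kappa$ is large. For such $\kappa$ and all small $\lambda$ we therefore have $\liminf_nQ(S_1)\ge3\lambda$, that is, $\liminf_nR_n(v_1,v_1)\ge\lambda/2$. By (8), (E) fails. ∎

### 6.4 Random hard spheres

**Corollary 10.** *Let $\mathcal P$ be a stationary ergodic point process of intensity $3\lambda/(4\pi)$ whose points are at mutual distances at least $2$. Suppose that its $k$-point correlation functions are at most $(C_0\lambda)^k$ for all $k$. Take as centres the $n$ points nearest to $0$, multiplied by $r$. Then almost surely, for $K$ compact and $1\le q<3/2$,*
$$\limsup_n\|u_n-u_E\|_{L^q(K)}\le C\lambda^2|\log\lambda| .$$

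This applies, for example, to hard-core thinnings of a dilute Poisson process in which only overlaps are removed.

*Proof.* The ergodic theorem gives (A0) with $\rho=1_{\mathcal O}$. Group the crowded balls by the components of the graph $|x_i-x_j|<3r$, so that $g_i=1$. These weights are at most those computed in the whole process.

Under the Palm measure, $\mathbb P(d_i\le tr)\le C\lambda t^3$. This gives $\mathbb Eh_i\le C\lambda|\log\lambda|$ and $\mathbb P(i\in\mathcal B)\le C\lambda$. A self-avoiding path of $k$ edges starts at $i$ with probability at most $(C\lambda)^k$, and $\ell_i\le6k$ if there is no such path. Hence $\mathbb E[\ell_i^41_{i\in\mathcal B}]\le C\lambda$.

By the ergodic theorem, $W_1\le C\lambda|\log\lambda|$ almost surely. Theorem 4(a) concludes the proof. ∎
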